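# Quasi-coherent sheaves on products and fiber products of algebraic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schäppi proved that the category of quasi-coherent sheaves on a product of Adams stacks is the tensor product of the categories of the factors. We prove this for arbitrary algebraic stacks, provided that one factor is quasi-compact and quasi-separated or that both have countable presentations. This settles a conjecture of Brandenburg and goes beyond the quasi-compact case. Without such a hypothesis the formula fails, even for smooth separated surfaces. Over a quasi-compact quasi-separated base stack, the formula for fiber products holds if and only if the base has quasi-affine diagonal. We deduce Tannaka duality for such stacks, with no noetherian, finiteness or tameness assumption.

## 1. Introduction

### Conventions

Fix a commutative ring $R$. Products are taken over $R$, and categories of modules and functors between them are $R$-linear.

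A *stack* is an fppf stack in groupoids whose diagonal is representable by algebraic spaces and which has an *atlas*. An atlas is a family of flat morphisms from affine schemes whose base change to any affine scheme is an fpqc covering. This class contains all Artin stacks and the fpqc stacks of [S1], and it is closed under fiber products.

A stack is *quasi-compact* if it has a finite atlas. It is *quasi-separated* if its diagonal is quasi-compact and quasi-separated, and *qcqs* if it is both. It is *countable* if it has a presentation by countably many affine schemes, as defined in §2. A quasi-separated stack is countable exactly when it has a countable atlas. So qcqs stacks are countable, and so are many moduli stacks that are not quasi-compact, such as $\mathrm{Bun}_G$ of a projective curve.

Write $Q(X)$ for the abelian category of quasi-coherent sheaves on $X$. A *tensor category* is a locally presentable symmetric monoidal category whose product is cocontinuous in each variable. *Tensor functors* are cocontinuous and strong symmetric monoidal. With all monoidal transformations they form categories $\operatorname{Hom}_\otimes(-,-)$. The tensor product $\mathcal A\otimes\mathcal B$ of locally presentable categories is the bicategorical coproduct of tensor categories [S1, Theorem 5.2]. We denote pushouts by $\mathcal A\otimes_{\mathcal C}\mathcal B$.

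We study the comparison functors
$$Q(X)\otimes Q(Y)\longrightarrow Q(X\times Y),\tag{1}$$
$$Q(X)\otimes_{Q(Z)}Q(Y)\longrightarrow Q(X\times_ZY).\tag{2}$$

### Previous results

* Schäppi [S1, Theorem 1.7] proved that (1) is an equivalence for Adams stacks. These are the quasi-compact fpqc stacks with affine diagonal and the strong resolution property. He treated (2) for Adams stacks in [S2].
* Brandenburg [B2] proved that (2) is an equivalence for qcqs schemes. He proved the same for (1) when $X$ is a qcqs scheme and $Y$ is a qcqs Artin stack. He conjectured it for any two qcqs Artin stacks [B2, Remark 6.11].
* Stefanich [St, Theorem 1.0.6(3)] proved that (2) is an equivalence when all three stacks are quasi-compact, $X$ and $Y$ have quasi-affine diagonal, and $Z$ has affine diagonal. His affineness theorems also let one drop the hypotheses on one factor of (1), keeping them on the other.

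The proof in [S1] rests on Tannaka duality, the assertion that
$$\operatorname{Hom}(T,Z)\longrightarrow\operatorname{Hom}_\otimes(Q(Z),Q(T))\tag{3}$$
is an equivalence. Following Lurie [L], this was proved for qcqs schemes $Z$ in [BC], and for quasi-compact $Z$ with affine diagonal in [St, Theorem 1.0.3(2)]. For quasi-affine diagonal, [St] proves a version for $\infty$-categories of connective complexes. Hall and Rydh [HR, Theorem 1.1] treat noetherian $Z$ with affine stabilizers and locally excellent $T$, for functors preserving coherent sheaves and isomorphisms between them.

### New results

**Theorem A.** *The functor (1) is an equivalence in each of the following cases:*

*(a) $X$ is qcqs and $Y$ is arbitrary;*

*(b) $X$ and $Y$ are countable.*

Either case proves Brandenburg's conjecture. The diagonals need not be separated, and the stabilizers need not be affine.

In the language of [S1] we obtain the following. Here $Q_{\rm fp}$ denotes the finitely presentable objects and $\otimes_{\rm rex}$ is Kelly's tensor product.

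**Corollary.** *If $X$ and $Y$ are qcqs Artin stacks, then $Q_{\rm fp}(X\times Y)\simeq Q_{\rm fp}(X)\otimes_{\rm rex}Q_{\rm fp}(Y)$ as symmetric monoidal categories. If $X$, $Y$ and $X\times Y$ are noetherian, then $\operatorname{Coh}(X\times Y)$ is the Deligne tensor product of $\operatorname{Coh}(X)$ and $\operatorname{Coh}(Y)$.*

Call a stack *admissible* if it is qcqs, or if it is a countable quasi-separated Artin stack.

**Theorem B.** *For an admissible stack $Z$ the following are equivalent.*

*(i) The diagonal of $Z$ is quasi-affine.*

*(ii) The functor (2) is an equivalence whenever $X,Y$ satisfy (a) or (b).*

*(iii) The functor (2) is an equivalence whenever $X,Y$ are affine schemes flat over $Z$.*

**Theorem C.** *Let $Z$ be an admissible stack that has quasi-affine diagonal and satisfies fpqc descent. Then (3) is an equivalence for every stack $T$.*

The descent hypothesis is automatic for Artin stacks with quasi-affine diagonal [LMB, Corollaire 10.7]. In particular, Theorem C and the formula (2) hold for every qcqs algebraic space $Z$. For Artin stacks the new part of Theorem C is essential surjectivity; compare [HR, §4] for full faithfulness.

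**Theorem D.** *There are stacks $X,Y$ over $\mathbb C$, with $X$ countable, for which (1) is not essentially surjective. One can take both to be smooth separated integral schemes of dimension two. One can also take both to be smooth quasi-compact Deligne–Mumford stacks.*

So neither half of "qcqs" can be dropped in (a), and one countable factor does not suffice in (b).

### Sources of ideas

The proof of Theorem A imitates the theory of products of CW complexes. Finitely presented modules play the role of compact sets, and quasi-coherent sheaves play the role of open sets. Case (a), case (b) and Theorem D correspond to Whitehead's theorem, Milnor's theorem [M] and Dowker's example [D].

Formula (4) below is the computation with flat functors from [S1, §6]. The use of the diagonal in §§4–5 follows [S2] and [St]. The treatment of open immersions adapts ideas of [BC], [HR] and [B2].

We use fpqc descent for quasi-coherent sheaves freely. We also use that pushforward along a representable qcqs morphism commutes with filtered colimits and with flat base change.

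## 2. Presentations and cartesian modules

Let $U_0$ be the disjoint union of an atlas of $X$. Choose an étale surjection $U_1\to U_0\times_XU_0$ with $U_1$ a disjoint union of affine schemes. Let $\Theta$ be the algebraic space of triples $(g_{01},g_{12},g_{02})$ in $U_1$ whose images in the groupoid $U_0\times_XU_0$ satisfy $g_{02}=g_{12}g_{01}$. Choose an étale surjection $U_2\to\Theta$ with $U_2$ a disjoint union of affine schemes.

Call the affine summands of the $U_n$ *pieces*, and choose them so that each face map sends each piece into a piece. The face maps are flat, because $U_n$ is étale over the $(n+1)$-fold fiber power of $U_0$ over $X$.

We call these data a *presentation*. The stack $X$ is *countable* if it has a presentation with countably many pieces. If $X$ is quasi-separated, a finite (or countable) atlas extends to a finite (or countable) presentation.

Let $\mathcal I$ be the category indexing the pieces $\operatorname{Spec}O_i$. Its arrows $\alpha:i\to i'$ are the iterated face operators sending piece $i'$ into piece $i$. Its hom-sets are finite, and each arrow gives a flat ring map $O_i\to O_{i'}$.

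A *module* $E$ is a family of $O_i$-modules $E_i$ with transitive linear maps
$$c_\alpha(E):\ \alpha^*E_i=O_{i'}\otimes_{O_i}E_i\longrightarrow E_{i'}.$$
It is *cartesian* if all these maps are bijective.

Modules are the linear functors to $\mathrm{Mod}_R$ on the small linear category with hom-modules $\bigoplus_{\alpha:i\to i'}O_{i'}\alpha$. Hence the representable modules $P^i$ are projective generators, and every module is a filtered colimit of finitely presented ones. The components of $P^i$ are finite free. So a finitely presented (or finitely generated) module has finitely presented (or finitely generated) components.

The category $\mathcal A$ of cartesian modules is closed under colimits. By flatness it is also closed under finite limits.

**The category $\mathcal A$ is $Q(X)$.** A cartesian module is a sheaf on $U_0$ with an isomorphism $\varphi$ between its two pullbacks to $U_1$, satisfying the cocycle condition on $U_2$ and hence on $\Theta$. Suppose two points $g,g'$ of $U_1$ have the same image in the groupoid. Étale locally choose a point $u$ of $U_1$ above the identity of their source. Then $\varphi_g=\varphi_g\varphi_u=\varphi_{g'}$. So $\varphi$ descends to an ordinary descent datum on $U_0$.

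Say that a map $u:E\to E'$ *repairs* $\alpha:i\to i'$ if there is a linear map $d:E_{i'}\to\alpha^*E'_i$ with
$$d\circ c_\alpha(E)=\alpha^*u_i,\qquad c_\alpha(E')\circ d=u_{i'}.$$

**Lemma 1.** *Let $E\to A$ be a map with $E$ finitely presented and $A$ cartesian.*

*(i) If $X$ is qcqs and the presentation is finite, the map factors as $E\to A'\to E'\to A$, with $A'$ cartesian and $E'$ finitely presented.*

*(ii) Given finitely many arrows of $\mathcal I$, the map factors as $E\to E'\to A$, where $E'$ is finitely presented and $E\to E'$ repairs these arrows.*

*Both statements also hold for inclusions of submodules of $A$, with "finitely generated" in place of "finitely presented". Moreover:*

*(iii) If each arrow is repaired by infinitely many maps of a sequence $E^0\to E^1\to\cdots$, then the colimit is cartesian.*

*Proof.* Write $A=\operatorname{colim}E^\lambda$ as a filtered colimit of finitely presented modules under $E$.

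(i) Let $p_i:\operatorname{Spec}O_i\to X$ be the structure maps, which are qcqs. The inclusion of $\mathcal A$ into all modules has the right adjoint $\rho(M)=\lim_{i\in\mathcal I}p_{i*}M_i$. This limit is finite, so $\rho$ preserves filtered colimits. Thus $A=\operatorname{colim}\rho(E^\lambda)$, and $E\to A$ factors through $\rho(E^\lambda)\to E^\lambda\to A$ for some $\lambda$. For a finitely generated submodule, apply this to a finitely presented module surjecting onto it and take images in $A$.

(ii) Since $E_{i'}$ is finitely presented, the map $E_{i'}\to A_{i'}\cong\operatorname{colim}\alpha^*E^\lambda_i$ factors through some stage. The two required equations hold in the colimit and have finitely generated sources. So they hold at all sufficiently late stages.

For submodules of $A$, the maps $c_\alpha$ are injective by flatness. It therefore suffices to arrange $E_{i'}\subseteq c_\alpha(\alpha^*E'_i)$. This is achieved by adjoining finitely many elements of $A_i$.

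(iii) A map repairing $\alpha$ induces zero on the kernels and on the cokernels of $c_\alpha$. ∎

## 3. Proof of Theorem A

Choose presentations of $X$ and $Y$, indexed by $\mathcal I$ and $\mathcal J$. In case (a) take $\mathcal I$ finite. In case (b) take both countable and enumerate their arrows. Put $\mathcal A=Q(X)$ and $\mathcal B=Q(Y)$.

The descent argument of §2 still applies after multiplying a presentation by another stack. Applying it twice identifies $Q(X\times Y)$ with the category $\mathcal E$ of modules $M=(M_{ij})$ over the product diagram that are cartesian in each variable. The external product is $(E\boxtimes F)_{ij}=E_i\otimes_RF_j$.

Define $[F,M]_i=\operatorname{Hom}(F,M_{i\bullet})$, so that
$$\operatorname{Hom}(E\boxtimes F,M)=\operatorname{Hom}(E,[F,M]).$$
If $F$ is finitely presented and $M\in\mathcal E$, then $[F,M]$ is cartesian. Indeed, it is the kernel of a map between finite sums of the modules $M_{\bullet j}$. The same holds with the variables exchanged.

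### An extension lemma

Fix $A^0\in\mathcal A$, $B^0\in\mathcal B$ and a map $\nu:N\to A^0\boxtimes B^0$ in $\mathcal E$. A *datum* on a pair of modules $(E,F)$ is a triple
$$e:E\to A^0,\qquad f:F\to B^0,\qquad\phi:E\boxtimes F\to N$$
with $\nu\phi=e\boxtimes f$. Data can be restricted along maps of pairs.

**Lemma 2.** *Every datum on a pair of finitely presented modules is the restriction of a datum on a pair of cartesian modules.*

*Proof.* Fix a finitely presented $F$ and a map $f:F\to B^0$. Data on $(E,F)$ with this $f$ correspond, naturally in $E$, to maps from $E$ to
$$A(F)=A^0\times_{[F,\,A^0\boxtimes B^0]}[F,N].$$
This module is cartesian. Symmetrically, a finitely presented $E$ with a map $e$ determines a cartesian module $B(E)$.

In case (a), factor the map $E\to A(F)$ as $E\to A'\to E'\to A(F)$ by Lemma 1(i). The datum extends to $(E',F)$, and then tautologically to $(E',B(E'))$. Restrict it to $(A',B(E'))$.

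In case (b), start with $(E^0,F^0)=(E,F)$. Given a datum on $(E^n,F^n)$, apply Lemma 1(ii) to $E^n\to A(F^n)$. This extends the datum to $(E^{n+1},F^n)$, where $E^{n+1}$ is finitely presented and $E^n\to E^{n+1}$ repairs the first $n$ arrows. Do the same with $F^n\to B(E^{n+1})$ to obtain $F^{n+1}$.

The two colimits are cartesian by Lemma 1(iii). Their external product is $\operatorname{colim}(E^n\boxtimes F^n)$, so the data pass to the colimit. ∎

### A covering lemma

**Lemma 3.** *Let $A\in\mathcal A$ and $B\in\mathcal B$. Let $\mathcal G$ be a set of pairs $(A',B')$ of cartesian submodules of $A$ and $B$. Assume that $\mathcal G$ is closed under passing to smaller pairs, and under arbitrary sums in one variable with the other fixed. Assume that every pair of elements $a\in A_i$, $b\in B_j$ lies in a member of $\mathcal G$. Then $(A,B)\in\mathcal G$.*

*Proof.* First, every pair $(E,F)$ of finitely generated submodules lies in a member of $\mathcal G$. Let $a_k$ and $b_l$ be generators, and choose $(A^{kl},B^{kl})\in\mathcal G$ containing $(a_k,b_l)$. Then
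$$\Bigl(\sum_k\bigcap_lA^{kl},\ \sum_l\bigcap_kB^{kl}\Bigr)$$
belongs to $\mathcal G$ and contains $(E,F)$.

In case (a), let $E\subseteq A$ be finitely generated. Choose $E\subseteq A'\subseteq E'\subseteq A$ as in Lemma 1(i). For every finitely generated $F\subseteq B$, some $(A'',B'')\in\mathcal G$ contains $(E',F)$. Then $(A',B'')\in\mathcal G$. Summing over $F$ gives $(A',B)\in\mathcal G$, and summing over $E$ gives $(A,B)\in\mathcal G$.

In case (b), Lemma 1(ii) and (iii) show that $B$ is a sum of cartesian submodules of the form $B'=\bigcup_nF^n$, with $F^0\subseteq F^1\subseteq\cdots$ finitely generated. It suffices to show $(A,B')\in\mathcal G$ for each such $B'$.

Let $E^0\subseteq A$ be finitely generated and put $A^{-1}=A$. Suppose a finitely generated $E^n\subseteq A^{n-1}$ is given. Choose $(A^n,B^n)\in\mathcal G$ containing $(E^n,F^n)$, and intersect to arrange $A^n\subseteq A^{n-1}$. By Lemma 1(ii), choose a finitely generated $E^{n+1}$ with $E^n\subseteq E^{n+1}\subseteq A^n$, such that the first inclusion repairs the first $n$ arrows.

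Then $A'=\bigcup_nE^n$ is cartesian and is contained in every $A^n$. So $(A',B^n)\in\mathcal G$ for all $n$, and hence $(A',B')\in\mathcal G$. Summing over all $E^0$ finishes the proof. ∎

### The equivalence

We use the standard description of $\mathcal A\otimes\mathcal B$ (see [K, §6.5] and [LRS, §5]). It is the category of bilinear functors $H:\mathcal A^{\rm op}\times\mathcal B^{\rm op}\to\mathrm{Mod}_R$ that turn colimits in either variable into limits.

Let $\Phi$ be the functor (1). Regarded as a functor to all modules over the product diagram, it has the right adjoint
$$\Psi(M)(A,B)=\operatorname{Hom}(A\boxtimes B,M).$$
We claim that
$$(\Phi H)_{ij}=\operatorname*{colim}_{(A,\,a\in A_i),\ (B,\,b\in B_j)}H(A,B).\tag{4}$$

The category of pairs $(A,a)$ is cofiltered, because evaluation at $i$ is left exact. It has a small coinitial subcategory, because $\mathcal A$ is locally presentable. The same holds for the pairs $(B,b)$. So the right side is a filtered colimit. Write $[h;a,b]$ for the class of $h\in H(A,B)$. The module structure comes from the action on $a$ and $b$.

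The symbol $[h;a,b]$ is trilinear. Compatibility with scalars follows by using the endomorphisms $r\cdot\mathrm{id}$. For additivity in $a$, use the two projections $\pi_1,\pi_2:A\oplus A\to A$:
$$[h;a+a',b]=[\pi_1^*h+\pi_2^*h;(a,a'),b]=[h;a,b]+[h;a',b].$$
Hence maps from the right side of (4) to $M$ are the compatible families of trilinear maps $H(A,B)\times A_i\times B_j\to M_{ij}$. These are the maps $H\to\Psi M$, which proves (4). The counit sends $[\psi;a,b]$ to $\psi(a\otimes b)$.

**The counit is bijective for $M\in\mathcal E$.** An element of $M_{ij}$ is a map $P^i\boxtimes P^j\to M$. Lemma 2, with $A^0=0$, $B^0=0$ and $N=M$, shows that it lies in the image of the counit.

Now suppose that $\psi:A^0\boxtimes B^0\to M$ kills $a\otimes b$. With $N=\ker\psi$, the elements $a,b$ define a datum on $(P^i,P^j)$. Lemma 2 gives maps $e:(A,a')\to(A^0,a)$ and $f:(B,b')\to(B^0,b)$ with $\psi\circ(e\boxtimes f)=0$. Thus $[\psi;a,b]=0$.

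**The functor $\Phi$ is conservative.** Let $A^\lambda\to A'$ be a jointly surjective family in $\mathcal A$, and put $K=\ker(\bigoplus A^\lambda\to A')$. For every $H$ and $B'$ the sequence
$$0\to H(A',B')\to\prod_\lambda H(A^\lambda,B')\to H(K,B')\tag{5}$$
is exact. The same holds in the second variable.

Let $u:H\to H'$ be such that $\Phi u$ is invertible. Suppose $h\in H(A,B)$ and $uh=0$. Let $\mathcal G$ be the set of pairs on which $h$ restricts to zero. By (5), it has the closure properties of Lemma 3.

For any $a,b$ we have $[h;a,b]=0$. So $h$ vanishes after restriction along some maps $(A',a')\to(A,a)$ and $(B',b')\to(B,b)$. By (5), the pair of images of these maps lies in $\mathcal G$. Lemma 3 gives $h=0$. Thus $u$ is injective.

Next let $h'\in H'(A,B)$, and let $\mathcal G$ be the set of pairs on which $h'$ restricts into the image of $u$. Since $u$ is injective, (5) shows that this property descends along jointly surjective families in either variable. Since $\Phi u$ is surjective, (4) shows that for any $a,b$ it holds after restriction along some $(A',a')\to(A,a)$ and $(B',b')\to(B,b)$. Lemma 3 applies again and shows that $h'$ lies in the image of $u$.

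Finally, $\Phi H\in\mathcal E$ for all $H$. By the triangle identity, $\Phi$ sends the unit $H\to\Psi\Phi H$ to an isomorphism. So the unit is invertible too, and $\Phi:\mathcal A\otimes\mathcal B\to\mathcal E$ is an equivalence. ∎

*Proof of the Corollary.* For a qcqs Artin stack, $Q(X)$ is locally finitely presentable [R2, Corollary B]. Comparing universal properties gives
$$Q(X)\otimes Q(Y)\simeq\operatorname{Ind}\bigl(Q_{\rm fp}(X)\otimes_{\rm rex}Q_{\rm fp}(Y)\bigr).$$
Apply Theorem A and take finitely presentable objects. In the noetherian case the resulting category $\operatorname{Coh}(X\times Y)$ is abelian, so it has Deligne's universal property. ∎

The same argument applies to Adams stacks and recovers [S1, Theorem 1.7].

## 4. Fiber products

### Affine morphisms

Let $\mathcal R$ be a quasi-coherent algebra on a stack $W$. Then $Q(\operatorname{Spec}_W\mathcal R)$ is the category of $\mathcal R$-modules. It has the following universal property [B1, Proposition 5.3.1].

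**(Aff)** Tensor functors $Q(\operatorname{Spec}_W\mathcal R)\to\mathcal D$ correspond to tensor functors $F:Q(W)\to\mathcal D$ equipped with an algebra map $F(\mathcal R)\to\mathbf 1$. Monoidal transformations correspond to monoidal transformations compatible with these algebra maps.

Consequently, for any tensor functor $F:Q(W)\to Q(T)$,
$$Q(\operatorname{Spec}_W\mathcal R)\otimes_{Q(W)}Q(T)\simeq Q(\operatorname{Spec}_TF(\mathcal R)).\tag{6}$$

### Open immersions

For a quasi-coherent ideal $I$ on $W$, let $D(I)$ be the open substack on which it is the unit ideal. For general fpqc stacks we need a substitute for ideals of finite type. Call $I$ *tight* if one of the following holds:

* $I$ is of finite type;
* $W$ is qcqs, and there are an atlas $p:\operatorname{Spec}C\to W$ and a finitely generated ideal $J\subseteq C$ with $IC\subseteq J$ and $D(J)=p^{-1}D(I)$.

In both cases $D(I)\to W$ is quasi-compact.

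**Lemma 4.** *Let $W$ be admissible and $U\to W$ a quasi-compact open immersion. Then $U=D(I)$ for a tight ideal $I$. If $W$ is an Artin stack, $I$ can be taken of finite type.*

*Proof.* Suppose $W$ is qcqs, with atlas $p:\operatorname{Spec}C\to W$. For an ideal $J\subseteq C$ put
$$I_J=\ker\bigl(\mathcal O_W\to p_*(C/J)\bigr).\tag{7}$$
Then $I_JC\subseteq J$. Choose $J$ finitely generated with $D(J)=p^{-1}U$. The sheaf $p_*(C/J)$ vanishes on $U$. Hence $D(I_J)=U$ and $I_J$ is tight.

Suppose $W$ is an Artin stack. Exhaust it by quasi-compact opens $\emptyset=W_0\subseteq W_1\subseteq\cdots$. Let $N$ be the ideal of the reduced complement of $U$. We construct compatible ideals of finite type $I_n\subseteq N|_{W_n}$ with $D(I_n)=U\cap W_n$.

Given $I_n$, let $\iota:W_n\to W_{n+1}$ be the inclusion, and let $N'$ be the kernel of $N|_{W_{n+1}}\to\iota_*(N|_{W_n}/I_n)$. This ideal restricts to $I_n$ on $W_n$ and to the unit ideal on $U\cap W_{n+1}$. On a qcqs Artin stack, every quasi-coherent sheaf is the union of its subsheaves of finite type [R1]. The two opens are quasi-compact, so some $I_{n+1}\subseteq N'$ of finite type has the same two restrictions. Now glue the $I_n$. ∎

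A tensor functor $L$ *universally inverts* a morphism $e$ if precomposition with $L$ is fully faithful on each category $\operatorname{Hom}_\otimes(-,\mathcal D)$, with essential image the functors that invert $e$.

**Lemma 5.** *Let $I$ be a tight ideal on $W$ and let $f:T\to W$ be any morphism. Let $j:U=f^{-1}D(I)\to T$ be the inclusion. Then $j^*$ universally inverts $e:f^*I\to\mathcal O_T$.*

*Proof.* We first show:

$(*)$ *Every nonzero $M\in Q(T)$ with $j^*M=0$ has a nonzero quasi-coherent subsheaf killed by $I$.*

It suffices to find a nonzero subsheaf $M'$ killed by a power of $I$, and then to take the last nonzero $I^kM'$.

If $I$ is of finite type, the subsheaves of $M$ annihilated by $I^n$ are quasi-coherent and exhaust $M$.

In the other case let $q:T\times_W\operatorname{Spec}C\to T$ be the projection, which is qcqs and faithfully flat. Then $q^*M$ is the union of its subsheaves $N_n$ annihilated by $J^n$. Therefore
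$$M\subseteq q_*q^*M=\bigcup_nq_*N_n.$$
So $M'=M\cap q_*N_n$ is nonzero for some $n$. By adjunction $q^*M'\subseteq N_n$, and hence $I^nM'=0$. This proves $(*)$.

Since $j_*$ is fully faithful, $j^*$ is a monoidal reflective localization. Thus tensor functors out of $Q(U)$ are the tensor functors out of $Q(T)$ that invert every morphism inverted by $j^*$. Clearly $j^*$ inverts $e$.

Conversely, let $F:Q(T)\to\mathcal D$ invert $e$. Let $M$ lie in the image of the right adjoint of $F$. By adjunction and Yoneda, it suffices to show that $\eta:M\to j_*j^*M$ is invertible. Since $F$ inverts $e\otimes N$, the map
$$\operatorname{Hom}(N,M)\to\operatorname{Hom}(f^*I\otimes N,M)\tag{8}$$
is bijective for every $N$.

Injectivity of (8) shows that $M$ has no nonzero subsheaf killed by $I$. By $(*)$, $\ker\eta=0$.

If $\operatorname{coker}\eta\neq0$, then $(*)$ gives $M\subsetneq N\subseteq j_*j^*M$ with $IN\subseteq M$. By (8), the multiplication map $f^*I\otimes N\to M$ equals $r\circ(e\otimes N)$ for some $r:N\to M$. The map $\eta r$ and the inclusion $N\to j_*j^*M$ agree on $U$, so they are equal by adjunction. Thus $N\subseteq M$, a contradiction. ∎

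### Proof of Theorem B

(i)⇒(ii). Put $\mathcal R=\Delta_*\mathcal O_Z$ and $\bar Z=\operatorname{Spec}_{Z\times Z}\mathcal R$. The diagonal factors as
$$Z\hookrightarrow\bar Z\to Z\times Z,\tag{9}$$
where the first map is a quasi-compact open immersion. The stack $\bar Z$ is admissible, so $Z=D(I)$ for a tight ideal $I$ by Lemma 4.

Base change (9) along $X\times Y\to Z\times Z$. Formula (6) handles the affine map. Lemma 5, applied before and after base change, handles the open immersion. We obtain
$$Q(X\times_ZY)\simeq Q(X\times Y)\otimes_{Q(Z\times Z)}Q(Z).$$
By Theorem A, the right side is
$$\bigl(Q(X)\otimes Q(Y)\bigr)\otimes_{Q(Z)\otimes Q(Z)}Q(Z),$$
and $\Delta^*$ is the codiagonal. A tensor functor out of this pushout is a pair of tensor functors on $Q(X)$ and $Q(Y)$, together with an isomorphism between their restrictions to $Q(Z)$. This is the universal property of $Q(X)\otimes_{Q(Z)}Q(Y)$.

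(ii)⇒(iii) is clear.

(iii)⇒(i). Let $X,Y$ be members of an atlas of $Z$. Then $V=X\times_ZY$ is a qcqs algebraic space. Let $\mathcal D\subseteq Q(V)$ be the closure of $\mathcal O_V$ under colimits. It is a tensor category. It contains the images of $Q(X)$ and $Q(Y)$, because $X$ and $Y$ are affine. By the pushout property, the identity of $Q(V)$ factors through $\mathcal D$ up to isomorphism. So every quasi-coherent sheaf on $V$ is globally generated.

A qcqs algebraic space with this property is a quasi-affine scheme [G, Theorem A, case $n=0$]. Quasi-affineness is fpqc local on the target, so $\Delta$ is quasi-affine. ∎

## 5. Proof of Theorem C

Both sides of (3) are limits over the affine schemes mapping to $T$. We may therefore assume that $T=S$ is affine. Keep the notation $\mathcal R,\bar Z,I$ from (9). We use two elementary facts.

**(E1)** The inclusion $e:I\to\mathbf 1$ of an ideal satisfies $e\otimes1=1\otimes e$ as maps $I\otimes I\to I$, and tensor functors preserve this identity. A surjective map of sheaves $e$ satisfying it is invertible [B2]. Indeed, if $e(y)=1$ locally, then $x=e(x)y$ for all $x$.

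**(E2)** If a filtered colimit of quotients of $\mathcal O_S$ is zero, then one of the quotients is zero.

**Step 1: isomorphisms.** Let $x,y:S\to Z$. By (Aff), the extensions of $(x,y)^*$ to $Q(\bar Z)$ are the functors $s^*$, where $s:S\to\bar Z$ lifts $(x,y)$. By Lemma 5, $s^*$ factors through $Q(Z)$ exactly when $s$ lands in $Z$.

So lifts of $(x,y)$ along $\Delta$ correspond to extensions of $(x,y)^*$ along $\Delta^*$. The former are the isomorphisms $x\cong y$. By Theorem A, the latter are the monoidal isomorphisms $x^*\cong y^*$.

**Step 2: every monoidal transformation $\tau:x^*\to y^*$ is invertible.** Since $Q(Z\times Z)$ is a coproduct, there are monoidal transformations
$$(x,x)^*\xrightarrow{\ \theta=(\tau,1)\ }(y,x)^*\xrightarrow{\ \theta'=(1,\tau)\ }(y,y)^*,$$
whose composite is $\tau\Delta^*$. The counit $\Delta^*\mathcal R\to\mathcal O_Z$ gives an algebra map $\epsilon_x:(x,x)^*\mathcal R\to\mathcal O_S$, and similarly $\epsilon_y$. By naturality, $\epsilon_y\theta'_{\mathcal R}\theta_{\mathcal R}=\epsilon_x$.

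Let $s:S\to\bar Z$ be the lift of $(y,x)$ defined by $\epsilon_y\theta'_{\mathcal R}$. Let $\bar x$ be $x$ followed by the inclusion $Z\subseteq\bar Z$. By (Aff), $\theta$ extends to a monoidal transformation $\bar x^*\to s^*$. Hence the surjection $\bar x^*I\to\mathcal O_S$ factors through $s^*I\to\mathcal O_S$. So $s$ comes from a morphism $z:S\to Z$.

By Lemma 5, the transformation descends to $\sigma:x^*\to z^*$, and $\theta$ is isomorphic to $\sigma\Delta^*$. Restricting along the second projection shows that $\sigma$ is invertible. Restricting along the first then shows that $\tau$ is invertible.

Steps 1 and 2 prove that (3) is fully faithful. Now let $F:Q(Z)\to Q(S)$ be any tensor functor.

**Step 3: reduction to quasi-compact $Z$.** Suppose $Z$ is a countable Artin stack, exhausted by quasi-compact opens $Z_1\subseteq Z_2\subseteq\cdots$. By Lemma 4 there are ideals $I_n$ of finite type with $D(I_n)=Z_n$. Passing to partial sums, we may assume they increase. Their union is then $\mathcal O_Z$.

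By (E2), $F(\mathcal O_Z/I_n)=0$ for some $n$. By (E1) and Lemma 5, $F$ factors through $Q(Z_n)$. So we may assume that $Z$ is quasi-compact.

**Step 4: the graph of $F$.** By Theorem A, there is a pushout square of tensor categories
$$\begin{array}{ccc}
Q(Z\times Z)&\xrightarrow{\ \Delta^*\ }&Q(Z)\\
{\scriptstyle 1\otimes F}\downarrow&&\downarrow{\scriptstyle F}\\
Q(Z\times S)&\xrightarrow{\ (F,1)\ }&Q(S).
\end{array}$$
Put $\bar W=\operatorname{Spec}_{Z\times S}(1\otimes F)(\mathcal R)$, a qcqs stack. Let $G:Q(\bar Z)\to Q(\bar W)$ be the induced tensor functor. By (6) and Lemma 5, the bottom arrow factors through a tensor functor
$$L:Q(\bar W)\to Q(S)$$
that universally inverts $e:G(I)\to\mathcal O_{\bar W}$.

Let $K$ be the image of $e$, and let $j:W=D(K)\to\bar W$ be the inclusion. By (E1), $j^*$ inverts $e$, so $j^*$ factors through $L$.

Choose an atlas $p:\operatorname{Spec}C\to\bar W$, and let $J$ run through the finitely generated ideals contained in $KC$. Since $p_*$ preserves filtered colimits, the ideals $I_J$ of (7) have union
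$$\ker\bigl(\mathcal O_{\bar W}\to p_*p^*(\mathcal O_{\bar W}/K)\bigr)=K.$$
Now $L(\mathcal O_{\bar W}/K)=0$. By (E2), $L(\mathcal O_{\bar W}/I_J)=0$ for some $J$. As $j^*$ factors through $L$, we get $W\subseteq D(I_J)$. Therefore
$$p^{-1}W\subseteq D(I_JC)\subseteq D(J)\subseteq D(KC)=p^{-1}W.$$
So $I_J$ is tight and $W=D(I_J)$. In particular, $W$ is quasi-compact.

By (E1), $L$ inverts $I_J\to\mathcal O_{\bar W}$. By Lemma 5, it factors through $j^*$. Thus $L$ and $j^*$ factor through each other. Their universal properties give an equivalence $\lambda:Q(W)\to Q(S)$ with $\lambda j^*\cong L$.

Write $(g,\pi):W\to Z\times S$ for the structure map, which is quasi-affine. By construction,
$$\lambda g^*\cong F,\qquad\lambda\pi^*\cong\mathrm{id}.$$

**Step 5: $\pi$ is an isomorphism.** The stack $W$ is quasi-affine over $Z\times S$. So it is quasi-compact, has quasi-affine diagonal and satisfies fpqc descent. Moreover, $\pi^*$ is an equivalence.

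Choose an affine atlas $U\to W$. The functor $Q(S)\simeq Q(W)\to Q(U)$ is exact and conservative, so $U\to S$ is faithfully flat. By Theorem B for the bases $W$ and $S$, the morphism
$$V=U\times_WU\longrightarrow U\times_SU$$
induces an equivalence on quasi-coherent sheaves.

In particular, it induces an isomorphism on global functions. Since $V$ is quasi-affine and $U\times_SU$ is affine, it is an open immersion. No nonzero module restricts to zero on $V$, so it is an isomorphism.

Hence $W$ and $S$ are fpqc quotients of the same groupoid, and $\pi$ is an isomorphism. It follows that $F\cong(g\pi^{-1})^*$. ∎

## 6. Proof of Theorem D

Every sheaf in the essential image of (1) is a quotient of a direct sum of external products. We construct sheaves that are not such quotients.

Choose $a:\mathbb N\times\mathbb C\to\mathbb N$ so that every function $\mathbb N\to\mathbb N$ occurs as some $a(-,\lambda)$. As in [D], there are no natural numbers $b_n,c_\lambda,d$ satisfying
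$$a(n,\lambda)\le b_n+c_\lambda+d\qquad\text{for all }n,\lambda.\tag{10}$$
Indeed, (10) fails for a $\lambda$ with $a(n,\lambda)=b_n+n$.

### Separated surfaces

We use an algebraic version of Prüfer's surface. For a nonempty subset $\Sigma\subseteq\mathbb C$, glue the planes $U_\sigma=\operatorname{Spec}\mathbb C[t,u_\sigma]$, $\sigma\in\Sigma$, along $U=\operatorname{Spec}\mathbb C[t^{\pm1},x]$ by the rule $x=\sigma+tu_\sigma$.

The result $X_\Sigma$ is a smooth integral surface. It is separated: for $\sigma\ne\sigma'$ we have $u_\sigma-u_{\sigma'}=(\sigma'-\sigma)/t$, so the rings of the two charts generate the ring of their intersection.

Take $X=X_{\mathbb N}$ and $Y=X_{\mathbb C}$. On $Y$ write $s,y,V_\lambda,V$ in place of $t,x,U_\sigma,U$. Define a coherent ideal $M$ on $X\times Y$ by
$$M|_{U_n\times V_\lambda}=(t,s)^{a(n,\lambda)}.$$
These ideals glue, because $t$ or $s$ is invertible on the overlap of any two distinct charts.

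Suppose that $\phi:E\boxtimes F\to M$ is nonzero. Since $M$ is torsion-free, there are $e\in E(U)$ and $f\in F(V)$ with $g=\phi(e\otimes f)\ne0$. After multiplying $e$ and $f$ by powers of $t$ and $s$, we may assume that $g$ is a polynomial in $t,x,s,y$. Let $d$ be its total degree.

Choose $b_n$ so that $t^{b_n}e$ extends to $U_n$, and $c_\lambda$ so that $s^{c_\lambda}f$ extends to $V_\lambda$. Then
$$t^{b_n}s^{c_\lambda}g\in(t,s)^{a(n,\lambda)}\quad\text{on }U_n\times V_\lambda.$$
In the coordinates of this chart, $g$ is nonzero and has degree at most $d$ in $(t,s)$. This gives (10), a contradiction.

So the nonzero sheaf $M$ receives no nonzero map from any external product.

### Quasi-compact stacks

Let $\Gamma$ be the free abelian group on symbols $\gamma_\sigma$, $\sigma\in\Sigma$. Remove the non-identity points above $t=0$ from the constant group scheme $\Gamma$ over $\operatorname{Spec}\mathbb C[t]$. This leaves an étale group scheme $G_\Sigma$.

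Its classifying stack $BG_\Sigma$ is a smooth quasi-compact Deligne–Mumford stack, and it is countable when $\Sigma$ is. A quasi-coherent sheaf on it is a $\mathbb C[t]$-module $E$ with a linear action of $\Gamma$ on $E[1/t]$.

Take $X=BG_{\mathbb N}$ with coordinate $t$, and $Y=BG_{\mathbb C}$ with coordinate $s$. Let $E^0$ be the free $\mathbb C[t]$-module on $\epsilon$ and $\epsilon_n$, $n\in\mathbb N$, with
$$\gamma_n\epsilon=\epsilon+\epsilon_n,\qquad\gamma_n\epsilon_m=\epsilon_m.$$
Define $F^0$ on $Y$ in the same way, with basis $\delta$ and $\delta_\lambda$, $\lambda\in\mathbb C$.

Let $M\subseteq E^0\boxtimes F^0$ consist of the elements whose coefficient of $\epsilon_n\otimes\delta_\lambda$ lies in $(t,s)^{a(n,\lambda)}$ for all $n,\lambda$. It agrees with $E^0\boxtimes F^0$ after inverting $t$ or $s$, so it is a subsheaf on $X\times Y$.

Let $\phi:E\boxtimes F\to M$ be any map, and let $e\in E$ and $f\in F$. Let $g$ be the coefficient of $\epsilon\otimes\delta$ in $\phi(e\otimes f)$. Choose $b_n,c_\lambda$ so that $t^{b_n}(\gamma_n-1)e$ lifts to $E$ and $s^{c_\lambda}(\gamma_\lambda-1)f$ lifts to $F$. By equivariance and torsion-freeness, $\phi$ sends the tensor product of these lifts to
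$$t^{b_n}s^{c_\lambda}g\cdot\epsilon_n\otimes\delta_\lambda\in M.$$
If $g\neq0$, this gives (10) with $d=\deg g$. So $g=0$ in every case. Hence the element $\epsilon\otimes\delta$ of $M$ is not in the sum of the images of all such maps $\phi$. ∎
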